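\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global Stability and Hysteresis in the Delayed Kuramoto Model
with Lorentzian Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the global stability boundary of incoherence for an infinite
population of delay-coupled Kuramoto oscillators with Lorentzian
frequencies. The order parameter decays from every initial density and
every history if and only if no partially locked state exists. The
threshold is an explicit function of the delay, also when the transition
is hysteretic. We derive an exact stability criterion for every partially
locked state, and show that above the threshold one such state is always
stable. No solution, steady or not, has a larger long-time mean square
coherence than this state.
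\end{abstract}

\maketitle

The Kuramoto model \cite{K84} describes how coupling overcomes differences
in frequency and brings a large population of oscillators into step. When
the coupling acts with a delay, the outcome can depend on the initial
condition. Yeung and Strogatz \cite{YS} demonstrated this for identical
oscillators by computing the linear stability boundaries of both
incoherence and synchrony. For Lorentzian frequencies they obtained the
coupling $K_c$ at which incoherence becomes linearly unstable, and they
observed in simulations that a partially locked state can survive well
below $K_c$.

Much has been added since. The criterion for in-phase synchrony was
extended to regular networks \cite{ES}, and coexisting coherent branches
were found by self-consistency \cite{CKKH}. Ott and Antonsen \cite{OA08}
reduced the Lorentzian case to one complex delay equation. That reduction
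has been used to follow coherent states and hysteresis loops
\cite{LOA,NGJ}, and M\'etivier and Gupta \cite{MG} determined when the
bifurcation at $K_c$ is subcritical. Recently Shu \cite{Shu} proved decay
of the linearized order parameter for narrow Gaussian distributions. These
results concern special solutions or their neighborhoods. For arbitrary
initial data, the closest result we know is Dietert's energy estimate
\cite{Dietert}, which is sharp for Lorentzian frequencies without delay.

Here we determine, for every delay and every Lorentzian width, exactly
when all solutions become incoherent. We also find the stability boundary
of each locked state. The two boundaries of Ref.~\cite{YS} are thereby
extended to nonidentical oscillators, and the resulting diagram acquires a
global meaning.

The difficulty is that the absence of a steady rhythm does not obviously
exclude one that waxes and wanes. Our argument is a speed limit. To
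survive dephasing, the mean field must point roughly along the delayed
signal that drives it. It must therefore turn through a definite angle
during each delay time, while the equations restrict how fast it can turn.
We show that a uniform rotation makes the best use of the available speed.
If no uniform rotation can sustain itself, nothing else can.

We study the noiseless model of Ref.~\cite{YS} in the limit of infinitely
many oscillators. The density $\rho(\theta,\omega,t)$ of phases at
frequency $\omega$ obeys
\begin{equation}
 \partial_t\rho+\partial_\theta\bigl\{\rho\,[\omega+\im(He^{-i\theta})]\bigr\}=0,
 \qquad H(t)=KZ(t-\tau),
 \label{model}
\end{equation}
where $K\ge0$, $\tau>0$, and
\[
 Z(t)=\iint e^{i\theta}\rho\,g\,d\theta\,d\omega,\qquad
 g(\omega)=\frac{\gamma/\pi}{(\omega-\omega_0)^2+\gamma^2},\qquad \gamma>0 .
\]
The coherence is $R=|Z|$. An initial condition consists of any measurable
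$\rho_0(\theta,\omega)\ge0$ with $\int\rho_0\,d\theta=1$, together with any
continuous history $Z$ on $[-\tau,0)$ with $|Z|\le1$. No smoothness or
smallness is assumed. The solution is obtained by transport along
characteristics, one delay interval at a time.

We take $\tau$ as the unit of time, so that $K$, $\gamma$, and all
frequencies stand for their products with $\tau$. Equation (\ref{model}) is
unchanged by passing to a frame that rotates at a multiple of $2\pi$, and
by the reflection $(\theta,\omega)\to(-\theta,-\omega)$. Hence $\omega_0$
may be replaced by
\[
 \varphi=\operatorname{dist}(\omega_0\tau,\,2\pi\mathbb Z)\in[0,\pi].
\]
A frustration angle $\alpha$, as in Ref.~\cite{YS}, merely changes
$\omega_0\tau$ to $\omega_0\tau+\alpha$ here.

Our main result concerns incoherence. In this notation the linear
threshold of Ref.~\cite{YS} is
\begin{equation}
 K_c=2\gamma\sqrt{1+T_c^2},\qquad \arctan T_c+\gamma T_c=\varphi .
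 \label{Kc}
\end{equation}
Put $\varphi_t=\arctan\sqrt{1+1/\gamma}+\sqrt{\gamma(1+\gamma)}$. Define
$K_*=K_c$ if $\varphi\le\varphi_t$. If $\varphi>\varphi_t$, define
\begin{equation}
 K_*=\bigl[\gamma(1+T^2)-1\bigr]\sqrt{1+T^2},\qquad
 \gamma T^3-T+\arctan T=\varphi,
 \label{Kstar}
\end{equation}
where $T$ is the unique root greater than $\sqrt{1+1/\gamma}$.
\begin{itemize}
\item[(A)] {\em $R(t)\to0$ for every initial condition if and only if
$K<K_*$, or $K=K_*$ and $\varphi\le\varphi_t$. In all other cases there is
a partially locked state, with constant $R>0$.}
\end{itemize}

The proof begins by passing to the Ott--Antonsen equation. The idea of
this step is known \cite{WS,attract}, but we give the argument because we
need it for rough data. The point $u=e^{i\theta}$ moves according to
\begin{equation}
 \dot u=i\omega u+\tfrac12\bigl(H-\bar Hu^2\bigr).
 \label{riccati}
\end{equation}
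Regard $H$ as given, and allow complex $\omega$ with $y=\im\omega\ge0$. Then
\[
 \frac{d}{dt}(1-|u|^2)=2y|u|^2-\re(\bar Hu)(1-|u|^2),
\]
so the open and closed unit disks are forward invariant. The solution with
initial value $\zeta$ can be written
$M_{t,\omega}(\zeta)=\sum_{n\ge0}c_n(t,\omega)\zeta^n$. Each $c_n$ is
bounded by $1$, holomorphic for $y>0$, and continuous for $y\ge0$. Two
distinct solutions in the open disk satisfy
\[
 \frac{d}{dt}\log\frac{|u_1-u_2|^2}{(1-|u_1|^2)(1-|u_2|^2)}
 =-2y-\sum_{j=1,2}\frac{2y|u_j|^2}{1-|u_j|^2}\le-2y .
\]
By Cauchy's estimates, $c_n(t,\omega)\to0$ as $t\to\infty$ whenever $n\ge1$
and $y>0$. Poisson's formula then gives $\int c_nf\,d\omega\to0$ for every
Lorentzian $f$. Lorentzians span a dense subspace of $L^1(\mathbb R)$, so
the same holds for every $f\in L^1$.

Let $\rho_\zeta(\theta)$ be the Poisson kernel with mean $\zeta$, where
$|\zeta|<1$, and put $z(t)=M_{t,\varphi+i\gamma}(\zeta)$. Using Poisson's
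formula in both $\theta$ and $\omega$, we have
\[
 Z(t)-z(t)=\iint M_{t,\omega}(e^{i\theta})\,(\rho_0-\rho_\zeta)\,g\,d\theta\,d\omega .
\]
The function $(\rho_0-\rho_\zeta)g$ is an $L^1$ limit of finite sums
$\sum_{n\ne0}f_n(\omega)e^{-in\theta}$, and $|M|\le1$. Therefore
\begin{equation}
 |Z(t)-z(t)|\le\|(\rho_0-\rho_\zeta)g\|_{L^1},\qquad Z(t)-z(t)\to0 .
 \label{shadow}
\end{equation}
Both $z$ and $\dot z$ are bounded. By the Arzel\`a--Ascoli theorem, every
sequence $t_n\to\infty$ thus has a subsequence along which $Z(t_n+\cdot)$
converges locally uniformly. The limit, again denoted by $z$, satisfies
$|z|\le1$ and solves
\begin{equation}
 \dot z=(i\varphi-\gamma)z+\frac K2\bigl[z(t-1)-\bar z(t-1)\,z^2\bigr]
 \label{OA}
\end{equation}
for all real $t$. We call such solutions {\em complete}. To prove that
$R\to0$, it suffices to show that every complete solution vanishes.
Conversely, the choice $\rho_0=\rho_{z(0)}$ realizes any solution of
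Eq.~(\ref{OA}) with $|z|<1$ as the exact order parameter of
Eq.~(\ref{model}).

Throughout we write
\begin{equation}
 s=|z|^2,\qquad m=\frac{1+s}{2},\qquad X=\frac{2\gamma}{1-s},
 \qquad\text{so that}\quad m=1-\frac\gamma X .
 \label{notation}
\end{equation}
If a complete solution has $\bar s=\sup s>0$, then
$\dot s\le-2\gamma s+K\bar s(1-s)$. This forces $K(1-\bar s)\ge2\gamma$.
Otherwise $\dot s$ would be bounded above by a negative constant whenever
$s$ is near $\bar s$, and $s$ would exceed $\bar s$ at an earlier time.
Thus all complete solutions vanish if $K\le2\gamma$. From now on
$K>2\gamma$, and complete solutions satisfy $2\gamma\le X\le K$.

The partially locked states correspond to the rotating waves
$z=Re^{i\Omega t}$ with $R>0$ \cite{OA08,LOA}. Substitution gives
\begin{equation}
 R^2=1-\frac{2\gamma}{K\cos\Omega},\qquad
 \varphi=h(\Omega)\equiv\Omega+K\sin\Omega-\gamma\tan\Omega,
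 \label{waves}
\end{equation}
with $K\cos\Omega>2\gamma$. Let $\sigma_0=\arccos(2\gamma/K)$. On
$[0,\sigma_0]$ the function $h$ is strictly concave, with $h(0)=0$ and
$h'(0)>0$. So a wave exists unless
\begin{equation}
 h(\sigma)<\varphi\qquad\text{for all }0\le\sigma<\sigma_0 .
 \label{nowave}
\end{equation}

Condition (\ref{nowave}) is the condition in (A). Indeed, the maximum of $h$
on $[0,\sigma_0]$ increases continuously and strictly with $K$, from $0$ to
$\infty$, so we need only locate the coupling at which it equals
$\varphi$. We have
\[
 h(\sigma_0)=\sigma_0+\gamma\tan\sigma_0,\qquad
 h'(\sigma_0)=1+\gamma-\gamma\tan^2\sigma_0 .
\]
Thus $h(\sigma_0)-\varphi$ has the sign of $K-K_c$. At $K=K_c$ the maximum
is attained at $\sigma_0$ exactly when $\varphi\le\varphi_t$. If
$\varphi>\varphi_t$, the maximum reaches $\varphi$ at a smaller coupling,
and at an interior point $\sigma$. The equations $h=\varphi$ and $h'=0$ then
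become Eq.~(\ref{Kstar}) with $T=\tan\sigma$, and $\sigma<\sigma_0$ becomes
$T^2>1+1/\gamma$. In this range $\gamma T^3-T+\arctan T$ increases from
$\varphi_t$ to $\infty$, so the root is unique.

It remains to show that (\ref{nowave}) excludes every nonzero complete
solution. We shall bound the speed of such a solution from above and from
below. Put $w=ze^{-i\pi t}$ and $\epsilon=\pi-\varphi\ge0$. Then
\[
 \dot w=-(\gamma+i\epsilon)w+\tfrac12(G-\bar Gw^2),\qquad G=-Kw(t-1).
\]
Fix an angle $\sigma_1\in(0,\sigma_0]$, to be chosen later, and set
\[
 X_1=K\cos\sigma_1,\qquad Y_1=K\sin\sigma_1,\qquad x_1=\pi-\sigma_1,\qquad
 \mu(s)=m^2+\frac{\epsilon m}{Y_1}.
\]
For an interval $[a,b]$ of length at least $1$, let $B$ be the maximum of
$s(t)$ over the times within distance $2$ of $a$ or $b$. The letter $C$
denotes constants that depend only on $K,\gamma,\varphi$, and $\sigma_1$.

For the upper bound, write $G/w=P-iQ$ wherever $w\ne0$. Then
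\[
 \frac{\dot w}{w}=p-i(\epsilon+mQ),\qquad
 p=\frac{\dot s}{2s}=(1-m)P-\gamma ,
\]
so that $P=X+p/(1-m)$. In particular,
\begin{equation}
 \re(\bar Gw)=sX+\frac{\dot s}{1-s},
 \label{radial}
\end{equation}
an identity that also holds at zeros of $w$. Since
$2Q\le Q^2/Y_1+Y_1$,
\[
 |\dot w|^2\le s\bigl[p^2+\mu Q^2+\epsilon mY_1+\epsilon^2\bigr].
\]
We eliminate $Q$ by using $|G|^2=K^2s(t-1)$, which gives
\[
 sQ^2=K^2s(t-1)-sX^2-\frac{X\dot s}{1-m}-\frac{sp^2}{(1-m)^2}.
\]
Because $\mu\ge m^2\ge(1-m)^2$, the terms in $p^2$ have a nonpositive sum.
Dropping them leaves
\begin{equation}
 |\dot w|^2\le sU(X)+K^2\mu(s)\,[s(t-1)-s]-\frac{\mu X}{1-m}\,\dot s ,
 \label{pointwise}
\end{equation}
where, with $m=1-\gamma/X$,
\[
 U(X)=\Bigl(m^2+\frac{\epsilon m}{Y_1}\Bigr)(K^2-X^2)+\epsilon mY_1+\epsilon^2 .
\]
At a zero of $w$ we have $|\dot w|^2=K^2s(t-1)/4$ and $\mu\ge1/4$, so
(\ref{pointwise}) holds there too. Its last term is the time derivative of
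a smooth function of $s$. The middle term is controlled by the monotonicity
of $\mu$, a device familiar from control theory \cite{control}. The
function $V(s)=\int_0^s\mu$ is convex, and hence
$\mu(s)[s(t-1)-s]\le V(s(t-1))-V(s)$. On integration both terms contribute
only near the endpoints, and we obtain
\begin{equation}
 \int_a^b|\dot w|^2\,dt\le\int_a^b sU(X)\,dt+CB .
 \label{upper}
\end{equation}

The lower bound is a form of the Mandelstam--Tamm inequality \cite{MT}. For
all real $x$,
\begin{equation}
 x^2\ge x_1^2+\frac{2x_1}{\sin x_1}\,(\cos x_1-\cos x).
 \label{speed}
\end{equation}
To see this, note that the difference of the two sides is even in $x$. On
$(0,\pi)$ its derivative is $2\sin x\,(x/\sin x-x_1/\sin x_1)$, and
$x/\sin x$ is increasing. Its minimum on $[0,\pi]$ is therefore $0$,
attained at $x_1$. For $x>\pi$ it exceeds its value at $\pi$.

Let $f=\chi w$, where $\chi$ equals $1$ on $[a,b]$, vanishes outside
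$[a-1,b+1]$, and is linear in between. Multiply (\ref{speed}) by
$|\hat f(x)|^2$ and use Parseval's theorem:
\[
 \int|\dot f|^2\,dt\ge\int\Bigl\{x_1^2|f|^2+\frac{2x_1}{\sin x_1}
 \bigl[\cos x_1\,|f|^2-\re\bigl(\bar f(t-1)f(t)\bigr)\bigr]\Bigr\}\,dt .
\]
Since $|\dot w|^2\le C[s+s(t-1)]$, replacing $f$ by $w$ and the real line by
$[a,b]$ changes each side by at most $CB$. Now insert $\sin x_1=Y_1/K$,
$\cos x_1=-X_1/K$, and Eq.~(\ref{radial}). The result is
\begin{equation}
 \int_a^b|\dot w|^2\,dt\ge
 \int_a^b s\Bigl[x_1^2+\frac{2x_1}{Y_1}(X-X_1)\Bigr]dt-CB .
 \label{lower}
\end{equation}
Comparison with (\ref{upper}) yields our basic inequality, valid for every
complete solution at every $K>2\gamma$:
\begin{equation}
 \int_a^b s\,\Psi(X)\,dt\le CB,\qquad
 \Psi(X)=x_1^2+\frac{2x_1}{Y_1}(X-X_1)-U(X).
 \label{key}
\end{equation}

The function $\Psi$ is strictly convex on $[2\gamma,K]$. Indeed, $m$ and
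$m^2$ are positive, increasing, and concave there, since
$(m^2)''=2\gamma X^{-3}(3\gamma/X-2)<0$. The product of either one with the
nonnegative, decreasing, strictly concave function $K^2-X^2$ is strictly
concave. Moreover, writing $X=K\cos\sigma$ and $Y=K\sin\sigma$, we have
$mY=h(\sigma)-\sigma$ and
\[
 U=[h(\sigma)-\sigma+\epsilon]^2+\frac{\epsilon m}{Y_1}(Y-Y_1)^2 .
\]
With $\delta=\varphi-h(\sigma_1)$ and $d\sigma/dX=-1/Y$, this gives
\begin{equation}
 \Psi(X_1)=\delta\,(2x_1-\delta),\qquad
 \Psi'(X_1)=\frac{2}{Y_1}\bigl[\delta+(x_1-\delta)\,h'(\sigma_1)\bigr].
 \label{tangent}
\end{equation}
Here $x_1-\delta=h(\sigma_1)-\sigma_1+\epsilon>0$, so $\Psi(X_1)$ has the
sign of $\delta$.

Now assume (\ref{nowave}). As $\sigma_1\to0$, the square bracket in
(\ref{tangent}) tends to $\varphi+(\pi-\varphi)h'(0)>0$. There are two
cases.
\begin{itemize}
\item If the bracket vanishes at some $\sigma_1<\sigma_0$, choose that
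angle. Then $\Psi(X_1)>0$ and $\Psi'(X_1)=0$.
\item Otherwise choose $\sigma_1=\sigma_0$. Then $X_1=2\gamma$,
$\Psi(X_1)\ge0$, and $\Psi'(X_1)\ge0$.
\end{itemize}
In either case strict convexity gives $\Psi>0$ for $2\gamma<X\le K$, that
is, whenever $s>0$. Since $B\le1$, (\ref{key}) shows that $s\Psi$ is
integrable over all time. As $s$ is uniformly continuous, $s\to0$ as
$t\to\pm\infty$. But then $B\to0$ as $a\to-\infty$ and $b\to\infty$, so
(\ref{key}) forces $s\equiv0$. This proves (A).

We turn to the locked states. We call a wave stable if, in the
linearization of Eq.~(\ref{OA}), the zero eigenvalue due to rotation is
simple and all other eigenvalues have negative real part. For a wave of
frequency $\Omega$, put
\[
 \nu^2=\frac{2\gamma K}{\cos\Omega}-K^2\cos^2\Omega ,
\]
and take $\nu>0$ when this quantity is positive.
\begin{itemize}
\item[(B)] {\em A wave (\ref{waves}) is stable if and only if}
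\begin{equation}
 1+K\cos\Omega>\frac{\gamma}{\cos^2\Omega}
 \label{fold}
\end{equation}
{\em and either $\nu^2\le0$ or}
\begin{equation}
 \frac\nu2+\arctan\frac{\nu}{K\cos\Omega}<\pi .
 \label{hopf}
\end{equation}
\end{itemize}

To prove this, write $z=R(1+\xi)e^{i(\Omega t+\eta)}$ with $\xi,\eta$ small
and real. Let $s,m$, and $X=K\cos\Omega$ have their values on the wave, and
set
\[
 Y=K\sin\Omega,\qquad A=mX=X-\gamma,\qquad d=A-\gamma>0,\qquad
 \Theta=\gamma\tan^2\Omega .
\]
The linearized equations are
\begin{align*}
 \dot\xi&=-A\xi+\gamma\,\xi(t-1)-(1-m)Y\,[\eta-\eta(t-1)],\\
 \dot\eta&=-A\,[\eta-\eta(t-1)]-Y\,[m\,\xi(t-1)-(1-m)\xi].
\end{align*}
With $E=e^{-\lambda}$, their characteristic function is
\begin{equation}
 \Delta(\lambda)=(\lambda+A-\gamma E)(\lambda+A-AE)-\Theta\,(1-E)(AE-\gamma).
 \label{char}
\end{equation}
We have $\Delta(0)=0$ and $\Delta'(0)=(1+A-\Theta)\,d=h'(\Omega)\,d$.
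Condition (\ref{fold}) says that $h'(\Omega)>0$. If $h'(\Omega)=0$, the zero
root is multiple. If $h'(\Omega)<0$, there is a positive root, because
$\Delta\to+\infty$ along the real axis. So (\ref{fold}) is necessary, and
we assume it.

Hold $A$ and $\gamma$ fixed, and raise $\Theta$ from $0$ to its actual value.
At $\Theta=0$ the only root with $\re\lambda\ge0$ is the simple root at the
origin, since $|\lambda+A|>A\ge A|E|$ at every other such point. That root
remains simple, and roots with $\re\lambda\ge0$ remain bounded. Stability
can therefore change only at points $\lambda=\pm2i\kappa$ with $\kappa>0$.
If $E=1$ there, then $\Delta=\lambda(\lambda+d)\ne0$. Otherwise $\Delta=0$
is equivalent to $F(\lambda)=\Theta$, where
\[
 F(\lambda)=\frac{(\lambda+A-\gamma E)(\lambda+A-AE)}{(1-E)(AE-\gamma)} .
\]
Put $q=\kappa\cot\kappa$. At $\lambda=2i\kappa$ we have
$\lambda/(1-E)=q+i\kappa$ and $E=(q-i\kappa)/(q+i\kappa)$. Hence
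\begin{equation}
 F(2i\kappa)=\frac{[\,qd-2\kappa^2+i\kappa(2q+X)\,]\,(q+A+i\kappa)}{qd-i\kappa X}.
 \label{F}
\end{equation}
The imaginary part of this expression factors:
\begin{equation}
 \im F(2i\kappa)=
 \frac{\kappa\,(2q+X)\,\bigl[q(q+2A)\,d-\kappa^2(2A+X)\bigr]}{q^2d^2+\kappa^2X^2}.
 \label{ImF}
\end{equation}
When $F=\Theta$ is real, clearing the denominator in (\ref{F}) and taking
imaginary parts gives
\begin{equation}
 X\Theta=2\kappa^2-2q(q+2A)-AX .
 \label{Theta}
\end{equation}
If the square bracket in (\ref{ImF}) vanished, (\ref{Theta}) would give
$\Theta=-A-4\kappa^2/d<0$, which is impossible. Thus $q=-X/2$. The positive
solutions of this equation are $\kappa=\nu_n/2$, where
\[
 \frac{\nu_n}{2}+\arctan\frac{\nu_n}{X}=n\pi,\qquad n=1,2,\dots
\]
By (\ref{Theta}), the corresponding crossing occurs at
$\Theta_n=d/2+\nu_n^2/(2X)$.

Every crossing is from left to right. At $q=-X/2$ the square bracket in
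(\ref{ImF}) is negative, because $q<0<q+2A$. Also $dq/d\kappa<0$. Hence
$2\re F'(2i\kappa)=\frac{d}{d\kappa}\im F(2i\kappa)>0$. The root is
therefore simple, and $d\lambda/d\Theta=1/F'$ has positive real part. We
conclude that the wave is stable exactly when $\Theta<\Theta_1$. Since
$X(2\Theta-d)=\nu^2$, this is the same as $\nu^2<\nu_1^2$, which proves (B).

As $\gamma\to0$ at fixed $\cos\Omega>0$, the conditions in (B) hold
automatically, in agreement with Refs.~\cite{YS,ES}. For $\gamma>0$ the
oscillatory instability is a real restriction. For example, if $X\ge9$ then
$\Theta_1<A/2+2\pi^2/X<1+A$, so (\ref{hopf}) fails before (\ref{fold}) does
as $\Theta$ increases. On the other hand, in the original units, every wave
with $K\cos^3(\Omega\tau)\ge2\gamma$ is stable, however long the delay.

Stability in Eq.~(\ref{OA}) carries over to the order parameter of the full
model. A stable wave is a periodic orbit (change frame by $2\pi$ if
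$\Omega=0$) whose nontrivial Floquet multipliers lie inside the unit
circle. It therefore attracts a neighborhood exponentially \cite{HVL}.
Suppose the history is close to the wave and $\rho_0g$ is close in $L^1$ to
the corresponding $\rho_\zeta g$. By (\ref{shadow}), $z$ solves
Eq.~(\ref{OA}) with a uniformly small error that tends to zero. Applying
continuous dependence on successive time intervals of a fixed, large
length shows that $z$ stays near the orbit. Each limiting complete solution
is then near the orbit for all time, and so lies on it. Thus $R(t)$ tends
to the amplitude of the wave for an open set of initial conditions.

For $K>K_*$, let $\sigma_+$ be the smallest root of $h=\varphi$ in
$[0,\sigma_0)$. We call the wave with $\Omega=\sigma_+$ the principal wave,
and denote its amplitude by $R_+$.
\begin{itemize}
\item[(C)] {\em The principal wave is stable for every $K>K_*$.}
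\end{itemize}
Indeed, $\max h>\varphi$, so concavity gives $h'(\sigma_+)>0$, which is
(\ref{fold}). Also $\nu^2=Y^2-R_+^2K^2<Y^2$. If $\nu^2>0$, then
\[
 \frac\nu2+\arctan\frac\nu X<\frac Y2+\sigma_+\le mY+\sigma_+=\varphi\le\pi ,
\]
which is (\ref{hopf}).

The $(\tau,K)$ plane now divides into three regions. Below $K_*$, every
solution becomes incoherent. Between $K_*$ and $K_c$, linearly stable
incoherence coexists with a stable locked state. Above $K_c$, incoherence
is unstable and the locked state remains stable. The middle region is
present exactly when $\varphi>\varphi_t$. This agrees with the local test
for subcriticality in Ref.~\cite{MG}, and it shows that a supercritical
onset never conceals a distant attractor below $K_c$. For the values
$\omega_0=3$, $\gamma=0.1$, $\tau=1$ used in Ref.~\cite{YS},
Eqs.~(\ref{Kc}) and (\ref{Kstar}) give $K_c\approx3.00$ and
$K_*\approx2.14$. As $\gamma\to0$ with $\varphi>\pi/2$, they give
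$K_c\to2\varphi-\pi$ and $K_*\to\varphi-\pi/2$. These limits are the two
boundaries found there for identical oscillators.

Above $K_*$, the inequality (\ref{key}) still constrains every solution,
including unsteady ones. When $K_*<K<K_c$, the equation $h=\varphi$ has a
second root $\sigma_-\in(\sigma_+,\sigma_0)$, with $h'(\sigma_-)<0$. It
gives an unstable wave of amplitude $R_-<R_+$.
\begin{itemize}
\item[(D)] {\em For $K>K_*$, every solution of Eq.~(\ref{model}) satisfies}
\[
 \limsup_{L\to\infty}\frac1L\int_0^LR^2\,dt\le R_+^2 .
\]
{\em For $K_*<K<K_c$, every solution satisfies either $R\to0$ or
$\limsup_{t\to\infty}R\ge R_-$.}
\end{itemize}
Both bounds are attained, by the two waves themselves.

For the second bound, take $\sigma_1=\sigma_-$. By (\ref{tangent}),
$\Psi(X_1)=0$ and $\Psi'(X_1)<0$, so $\Psi>0$ for $s<R_-^2$. The argument
that finished the proof of (A) shows that any complete solution with
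$\sup|z|<R_-$ vanishes. Hence $\limsup R<R_-$ implies $R\to0$.

For the first bound, the case $\varphi=0$ follows from $X\le K$. If
$\varphi>0$, take $\sigma_1=\sigma_+$. Then $\Psi(X_1)=0$ and
$\Psi'(X_1)>0$, so $\Psi\ge\Psi'(X_1)(X-X_1)$. The function $s(X-X_1)$ is
convex in $s$, and it vanishes at $s=R_+^2$ with positive slope. Thus
$s\Psi\ge c\,(s-R_+^2)$ for some $c>0$. Now (\ref{key}) gives
$\int_a^b(s-R_+^2)\,dt\le C$, uniformly over complete solutions and over
intervals. For the full model it follows that
$\limsup_{t\to\infty}\int_t^{t+\ell}(R^2-R_+^2)\,dt'\le C$ for each
$\ell\ge1$. Summing over consecutive intervals and letting $\ell\to\infty$
proves (D).

Our results are for infinite, noiseless populations with Lorentzian
frequencies. We have not shown that solutions above $K_*$ always settle to
constant $R$, and we have not determined what replaces a wave when
(\ref{hopf}) fails. The predictions might be tested in large arrays of
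electronic oscillators with adjustable delay and detuning. As the gain is
lowered slowly, the principal locked state should persist all the way to
$K_*$. Below that gain no preparation of the array, however coherent,
should leave a lasting collective signal beyond finite-size fluctuations.

\end{document}
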